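# Clarke duality for non-abelian quotients of toric Landau–Ginzburg models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $S$ act by lattice automorphisms on a Clarke dual pair of toric Landau–Ginzburg models. We prove that, for every $s\in S$, the $s$-twisted sectors of the two models have mirror Hodge spaces as representations of the centralizer of $s$, up to an explicit sign character. This extends the Hodge number duality of Harder and Lee to non-abelian orbifolds, under a condition on the action that we show is sharp. As applications, we prove the conjectures of Ebeling and Gusein-Zade on non-abelian Berglund–Hübsch duality, and we obtain mirror symmetry for the orbifold Hodge numbers of non-abelian quotients of Batyrev–Borisov pairs.

## 1. Introduction

### 1.1. Previous results

Clarke [C1, C2] introduced a duality of toric Landau–Ginzburg models and showed that it recovers the mirror constructions of Batyrev–Borisov, Berglund–Hübsch, Givental and Hori–Vafa. Harder and Lee [HL, Theorem 1.1] proved that convex, simplicial, quasi-projective Clarke pairs have mirror orbifold irregular Hodge numbers. Wang [W2] extended these numbers to non-simplicial data by proving that they do not depend on a crepant subdivision or on the nondegenerate potential. These results concern toric stacks, whose isotropy groups are abelian.

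Much less was known for non-abelian quotients.

* **Berglund–Hübsch pairs.** Takahashi proposed a duality for groups $G\rtimes S$, where $G$ is diagonal and $S$ permutes the variables. Ebeling and Gusein-Zade [EG1] introduced a parity condition on $S$. They conjectured that it implies mirror symmetry of the orbifold Euler characteristic, zeta function and E-function, separately for each conjugacy class of $S$ [EG4, Conjectures 1–3].

  The case $S=1$ is [EGT]. The symmetry of Euler characteristics was proved for loop polynomials [EG2] and for cyclic $S$ [EG3]. Further special cases appear in [EG4] and [BI]. In [CJMPW] an isomorphism of state spaces is obtained under two technical conditions, which are verified there for $S$ cyclic of prime order.

* **Batyrev pairs.** Stapledon [Stp, Theorem 6.1] proved mirror symmetry for the equivariant stringy invariants of Calabi–Yau hypersurfaces. This concerns the sector $s=1$. He raised the question of whether the quotients have mirror orbifold Hodge diamonds.

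We treat all sectors of all invariant Clarke pairs.

### 1.2. Definitions

Let $N,M$ be dual lattices of rank $d$. Put $T=N\otimes\mathbb C^*$ and $\mathbf e(c)=e^{2\pi ic}$.

The *polytope* of a Laurent polynomial $w=\sum a_m\chi^m$ is the convex hull of $0$ and its exponents. Write $w_F$ for the sum of the terms with exponent in $F$. We call $w$ *nondegenerate* if, for every nonempty face $F\not\ni0$ of its polytope, $w_F$ has no critical point on $T$.

A *stacky fan* is a simplicial fan $\Sigma$ in $N_{\mathbb R}$ with a nonzero vector $b_i\in N$, $i\in I$, on each ray. We identify cones with subsets of $I$. A stacky fan defines a smooth toric Deligne–Mumford stack $\mathcal X$ [BCS] and a set
$$\Delta=\bigcup_{\sigma\in\Sigma}\operatorname{conv}(0,\,b_i:i\in\sigma).$$
Let $\check\Sigma,\check I,\check b_j,\check{\mathcal X},\check\Delta$ be data of the same kind in $M$. The two fans form a *Clarke pair* if $\Delta$ and $\check\Delta$ are convex and $\langle\check b_j,b_i\rangle\ge0$ for all $i,j$.

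Let $w$ be a regular function on a smooth separated Deligne–Mumford stack $\mathcal U$, and put $H^*(\mathcal U,w)=\mathbb H^*(\Omega^\bullet,d+dw)$. Call a smooth proper Deligne–Mumford compactification *admissible* if its boundary $D$ has normal crossings and, near the pole divisor $P$ of $w$, the zero divisor of $w$ is smooth and transverse to the strata of $D$. On such a compactification set
$$F^\lambda\Omega^k=\Omega^k(\log D)\big(\lfloor(k-\lambda)P\rfloor\big)\ \text{ if }k\ge\lambda,\qquad F^\lambda\Omega^k=0\ \text{ if }k<\lambda .\tag{1}$$
The union of these complexes over $\lambda\in\mathbb Q$ computes $H^*(\mathcal U,w)$. The induced *irregular Hodge filtration* does not depend on the admissible compactification: see [Y, CY] for varieties and [W1, Theorem 1.1] for stacks. Put
$$H^{\lambda,\mu}(\mathcal U,w)=\operatorname{gr}_F^\lambda H^{\lambda+\mu}(\mathcal U,w).$$

Suppose that a finite group $S$ acts on $(\mathcal U,w)$. For $s\in S$, let $C(s)$ be its centralizer and let $\mathcal U_s$ be the stack of pairs $(x,\ sx\xrightarrow{\sim}x)$. The inertia stack of $[\mathcal U/S]$ is $\coprod_{[s]}[\mathcal U_s/C(s)]$, so each component $\mathcal Y$ of $\mathcal U_s$ has an age. Define the $C(s)$-module
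$$H_s^{\lambda,\mu}(\mathcal U,w)=\bigoplus_{\mathcal Y}H^{\lambda-\operatorname{age}\mathcal Y,\ \mu-\operatorname{age}\mathcal Y}(\mathcal Y,w).$$
The *parity* of a class is its cohomological degree on $\mathcal Y$, modulo 2. The orbifold irregular Hodge numbers of the quotient are
$$f_{\rm orb}^{\lambda,\mu}([\mathcal U/S],w)=\sum_{[s]}\dim H_s^{\lambda,\mu}(\mathcal U,w)^{C(s)}.$$

### 1.3. Results

Let a finite group $S$ act linearly on $N$ and contragrediently on $M$. For $s\in S$ put $d_s=\dim N_{\mathbb R}^s$, and define
$$\varepsilon_s:C(s)\to\{\pm1\},\qquad \varepsilon_s(g)=\det(g\mid N_{\mathbb R}^s).$$

**Theorem A.** *Let $(\Sigma,\check\Sigma)$ be an $S$-invariant Clarke pair. Let $w\in\mathbb C[M]$ and $\check w\in\mathbb C[N]$ be $S$-invariant and nondegenerate, with polytopes $\check\Delta$ and $\Delta$ respectively. For all $s\in S$ and $\lambda,\mu\in\mathbb Q$ there is an isomorphism of $C(s)$-modules*
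$$H_s^{\lambda,\mu}(\mathcal X,w)\otimes\varepsilon_s\ \cong\ H_s^{d-\lambda,\mu}(\check{\mathcal X},\check w)$$
*that changes parity by $d_s$.*

For $S=1$ this is the Harder–Lee theorem without the quasi-projectivity hypothesis.

If the fans are quasi-projective, suitable potentials always exist. Choose an invariant, integral, strictly convex support function $\varphi$ on $\check\Sigma$. Then $\sum_j t^{\varphi(\check b_j)}\chi^{\check b_j}$ is nondegenerate for small $t\neq0$ [GKZ, Chapter 10].

**Corollary B.** *The following conditions on the action of $S$ on $N$ are equivalent.*

1. *$\dim N_{\mathbb R}^{\langle s,g\rangle}\equiv d\pmod 2$ for all commuting $s,g\in S$.*
2. *Every $\varepsilon_s$ is trivial.*
3. *For all data as in Theorem A and all $\lambda,\mu$,*
$$f_{\rm orb}^{\lambda,\mu}([\mathcal X/S],w)=f_{\rm orb}^{d-\lambda,\mu}([\check{\mathcal X}/S],\check w).$$

The parity condition of [EG1] requires the congruence in condition 1 for *all* subgroups of $S$. Condition 1 is strictly weaker, as the group $\langle(123),(12)(45)\rangle\subset S_5$ shows.

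Section 6 deduces the Ebeling–Gusein-Zade conjectures (Theorem C) and the duality for quotients of Batyrev–Borisov pairs (Theorem D).

Several ingredients come from earlier work. Section 2 adapts the theory of pure sheaves on fans [BBFK, BL], which was applied to mirror symmetry in [Bo] and [W2]. The self-dual complex in §5.2 is a version of the combinatorial duality in [HL]. The main new steps are the description of the non-abelian sectors in §4 and the Fourier transform that matches them in §5.3.

## 2. Diagrams on a cone

Let $W$ be a finite-dimensional real vector space. Let $K\subset W^*$ be a polyhedral cone, not necessarily pointed or full-dimensional. For a face $\theta$, let $A_\theta$ be the ring of complex polynomial functions on its span. It is a quotient of $\operatorname{Sym}W_{\mathbb C}$, and we give $W$ degree 1.

A *diagram* $R$ consists of $A_\theta$-modules $R(\theta)$ and compatible $\operatorname{Sym}W_{\mathbb C}$-linear restriction maps $R(\theta)\to R(\theta')$ for $\theta'\subset\theta$. Put $R(\partial\theta)=\varprojlim_{\theta'\subsetneq\theta}R(\theta')$.

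A $\mathbb Q$-graded diagram is *pure* if each $R(\theta)$ is free of finite rank over $A_\theta$ and each map $R(\theta)\to R(\partial\theta)$ is onto.

**Lemma 2.1.** *Let a finite group $\Gamma$ act linearly on $(W,K)$, and let $R,R'$ be equivariant pure diagrams. Suppose that, for every $\theta$, the spaces $R(\theta)$ and $R'(\theta)$ are isomorphic graded representations of the stabilizer $\Gamma_\theta$. Then $R\cong R'$ as equivariant graded diagrams.*

*Proof.* A graded $\Gamma_\theta$-equivariant $A_\theta$-module $F$ that is free of finite rank is isomorphic to $A_\theta\otimes F/WF$. Hence it is projective among graded equivariant modules. It is determined by its graded character, because the character of $A_\theta$ is an invertible power series.

We construct the isomorphism by induction on the dimension of the face. Suppose it is defined on faces of dimension less than $\dim\theta$. It identifies $R(\partial\theta)$ and $R'(\partial\theta)$ with one module $B$.

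An equivariant graded splitting of $B\to B/WB$ gives a surjection $F=A_\theta\otimes B/WB\to B$. The map $R(\theta)\to B$ lifts to $F$, and the lift is onto by Nakayama's lemma. So $R(\theta)\cong F\oplus F_1$ over $B$, where $F_1$ is free and maps to zero. Likewise $R'(\theta)\cong F\oplus F_1'$.

The modules $F_1$ and $F_1'$ have the same character, so they are isomorphic. This extends the isomorphism to $\theta$. We transport it by $\Gamma$ to the other faces in the orbit of $\theta$. ∎

**Lemma 2.2.** *Let a diagram $R$ have an increasing exhaustive filtration $R_{\le c}$, indexed by $c\in\frac1e\mathbb Z_{\ge0}$ for some integer $e\geq 1$. Assume that the filtration is preserved by restriction and that $W R_{\le c}\subset R_{\le c+1}$. Suppose that each $\operatorname{gr}R(\theta)$ is free over $A_\theta$ and that each map $R_{\le c}(\theta)\to R_{\le c}(\partial\theta)$ is onto. Then $R\cong\operatorname{gr}R$ as filtered diagrams.*

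*Proof.* We construct compatible filtered module maps $u_\theta:\operatorname{gr}R(\theta)\to R(\theta)$ that induce the identity on associated graded modules. Such maps are filtered isomorphisms.

Suppose they are given on the proper faces of $\theta$. Choose a homogeneous basis of $\operatorname{gr}R(\theta)$. For a basis element $r$ of degree $c$, choose a lift $\tilde r\in R_{\le c}(\theta)$. The differences $\tilde r|_{\theta'}-u_{\theta'}(r|_{\theta'})$ define an element of $R_{<c}(\partial\theta)$. Lift this element to $r'\in R_{<c}(\theta)$ and put $u_\theta(r)=\tilde r-r'$. ∎

## 3. A complex for a toric model

Let $\mathcal Y$ be a smooth toric Deligne–Mumford stack, with generic stabilizers and torus factors allowed. Let its coarse space $Y$ have simplicial fan $\Phi$ in $W$ and character lattice $L\subset W^*$. Fix a nonzero vector $v_\rho$ on each ray.

Let $w\in\mathbb C[L]$ be regular on $Y$ and nondegenerate, with polytope $Q$. Put
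$$K=\mathbb R_{\ge0}Q,\qquad \nu(l)=\min\{c\ge0:l\in cQ\}\quad(l\in K).$$
Since $w$ is regular, $K\cap\phi^\perp$ is a face of $K$ for every $\phi\in\Phi$.

For a diagram $R$ on $K$, define
$$\mathcal K(R)=\bigoplus_{\phi\in\Phi}R(K\cap\phi^\perp)\otimes\Lambda^\bullet\phi^\perp_{\mathbb C}.$$
On the summand indexed by $\phi$, the differential is
$$r\otimes\omega\ \longmapsto\ \sum_\alpha v_\alpha r\otimes\xi_\alpha\wedge\omega\ +\ \sum_\rho r|_{K\cap(\phi+\rho)^\perp}\otimes\iota_{v_\rho}\omega .$$
Here $(\xi_\alpha)$ and $(v_\alpha)$ are dual bases of $\phi^\perp$ and $W/\operatorname{span}\phi$. The second sum runs over the rays $\rho\not\subset\phi$ with $\phi+\rho\in\Phi$, and its terms lie in the summands $\phi+\rho$. Each of the two parts has square zero. They anticommute because $v_\rho$ acts as zero on $R(K\cap(\phi+\rho)^\perp)$.

For $\omega\in\Lambda^k$ we assign to $r\otimes\omega$
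$$\text{cohomological degree }\ k+2\dim\phi,\qquad\text{Hodge index }\ k+\dim\phi-\deg r.\tag{2}$$
If $R$ is graded, the differential preserves the Hodge index. If $R$ is filtered, the same formula defines a decreasing filtration $F$ of $\mathcal K(R)$.

Define a diagram $R_w$, filtered by $\nu$, by
$$R_w(\theta)=\mathbb C[\theta\cap L],\qquad v\cdot r=\partial_vr+(\partial_vw_\theta)\,r,\qquad \partial_v\chi^l=\langle l,v\rangle\chi^l .$$
Restriction to a face kills the monomials outside that face.

**Proposition 3.1.** *The diagram $\operatorname{gr}R_w$ is pure, and*
$$\operatorname{gr}_FH^*(\mathcal Y,w)\cong H^*\big(\mathcal K(\operatorname{gr}R_w)\big).$$
*This isomorphism is natural for isomorphisms that, on coarse spaces, are toric up to a torus translation and preserve $w$ and the vectors $v_\rho$.*

*Proof.* **Step 1: purity.** We use Kouchnirenko's theorem ([K]; see [AS, §2] for arbitrary polytopes containing $0$). It states the following. If a Laurent polynomial is nondegenerate and its polytope is full-dimensional, then its logarithmic derivatives form a regular sequence, with finite-dimensional quotient, in the graded ring of its Newton filtration.

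Applied to $w_\theta$, this shows that $\operatorname{gr}R_w(\theta)$ is free of finite rank over $A_\theta$. The limit over the proper faces of $\theta$ is spanned by the monomials on those faces. So the surjectivity conditions for purity and for Lemma 2.2 both hold.

**Step 2: a compactification.** Put $\psi(v)=-\min\langle Q,v\rangle\ge0$. Complete the fan $\Phi$ and take the common refinement with the normal fan of $Q$. The support of $\Phi$ lies in the cone $\{\psi=0\}$ of the normal fan, so $\Phi$ remains a subfan.

Next, star-subdivide at an interior lattice point of each cone not in $\Phi$, in order of decreasing dimension. The result is a complete simplicial fan $\bar\Phi\supset\Phi$ on whose cones $\psi$ is linear. In each cone of $\bar\Phi$, the rays belonging to $\Phi$ span a cone of $\Phi$.

Choosing stacky vectors on the new rays gives a compactification of $\mathcal Y$, with coarse space $\bar Y$. Its boundary is the union of the new divisors, and the pole orders of $w$ are the values of $\psi$.

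Consider an orbit contained in the pole divisor. Its cone selects a face $F\not\ni0$ of $Q$. For a vertex $m$ of $F$, the local equation $\chi^{-m}w$ of the zero divisor restricts on this orbit to $\chi^{-m}w_F$. Nondegeneracy therefore implies that the compactification is admissible.

**Step 3: the residue resolution.** Pushforward to $\bar Y$ is exact on quasi-coherent sheaves. Let $c\ge0$ be rational. On the chart of a cone $\kappa\in\bar\Phi$, the sections of $\Omega^k(\log D)(\lfloor cP\rfloor)$ are spanned by the elements $\chi^l\otimes\omega$ with
$$l+c\psi\ge0\ \text{ on }\kappa,\qquad \omega\in\Lambda^k B(l)^\perp_{\mathbb C}.$$
Here $B(l)$ is the set of rays of $\kappa$ that belong to $\Phi$ and on which $l$ vanishes.

For $\phi\in\Phi$, let $P_\phi$ be the nef divisor with polytope $Q\cap\phi^\perp$ on the orbit closure of $\phi$ in $\bar Y$. Put $\mathcal L_\phi(c)=\mathcal O(\lfloor cP_\phi\rfloor)$. On the chart of $\kappa\supset\phi$, its sections are spanned by the $\chi^l$ with $l\in\phi^\perp$ and $l+c\psi\ge0$ on $\kappa$. On the other charts it vanishes.

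Restriction and contraction with the $v_\rho$ give a complex
$$0\to\Omega^k(\log D)(\lfloor cP\rfloor)\to\mathcal L_0(c)\otimes\Lambda^kW_{\mathbb C}^*\to\bigoplus_{\dim\phi=1}\mathcal L_\phi(c)\otimes\Lambda^{k-1}\phi_{\mathbb C}^\perp\to\cdots\tag{3}$$
This complex is exact. To see this, fix a chart and a weight $l$, drop the first term, and sum over $k$. The result is the tensor product of $\Lambda^\bullet B(l)^\perp_{\mathbb C}$ with one complex $[\mathbb C\oplus\mathbb C\xi\xrightarrow{\iota}\mathbb C]$ for each ray in $B(l)$. Its cohomology is $\Lambda^\bullet B(l)^\perp_{\mathbb C}$, in the first position.

On a complete toric variety, the round-down of an invariant nef $\mathbb Q$-divisor has no higher cohomology [CLS, §9.3]. So $\mathcal L_\phi(c)$ is acyclic, and its space of global sections is $R_w(K\cap\phi^\perp)_{\le c}$.

Take $c=k-\lambda$ in (3). The operator $d+dw$ acts on these resolutions and anticommutes with the residue maps. The total complex of global sections is exactly $F^\lambda\mathcal K(R_w)$. Hence $H^*(\mathcal K(R_w))\cong H^*(\mathcal Y,w)$ as filtered spaces.

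This isomorphism is obtained by viewing elements of $\mathcal K(R_w)$ as sections of (3) over $Y$. That description does not involve $\bar\Phi$, so the isomorphism is natural.

**Step 4: strictness.** By Lemma 2.2, the filtered complex $\mathcal K(R_w)$ is isomorphic to its associated graded complex. Its differential is therefore strict, and $\operatorname{gr}H^*=H^*\operatorname{gr}$ canonically. ∎

## 4. The twisted sectors

Return to the setting of Theorem A and fix $s\in S$. Put
$$V=N_{\mathbb R}^s,\qquad V^*=M_{\mathbb R}^s,\qquad \delta=1-s^{-1},\qquad a_s=(d-d_s)/2 .$$
A bar denotes averaging over $\langle s\rangle$. The letters $o$ and $p$ denote $s$-orbits in $I$ and $\check I$. Put $b_o=\bar b_i$ for $i\in o$, and define $\check b_p$ in the same way.

Let $\Sigma_s$ be the set of $s$-stable cones. For $\sigma\in\Sigma_s$, let $\#\sigma$ be the number of orbits in $\sigma$, and let $\sigma^\perp$ be its annihilator *in $V^*$*. The cones $\sigma\cap V=\operatorname{cone}(b_o:o\subset\sigma)$ form a simplicial fan with support $|\Sigma|\cap V$. The same holds for $\check\Sigma_s$.

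For $\sigma\in\Sigma_s$ and $\tau\in\check\Sigma_s$, write $\sigma\perp\tau$ if the two cones are orthogonal. Since all pairings are nonnegative, this is equivalent to $\tau\cap V^*\subset\sigma^\perp$.

### 4.1. A presentation

Write $\mathbb G=\mathbb C^*$. Let $\beta:\mathbb Z^I\to N$ send the $i$-th basis vector to $b_i$. We use the same letter for its restrictions and for the induced maps of tori.

Let $U\subset\mathbb C^I$ be the set of $z$ such that $\{i:z_i=0\}$ is a cone. Then
$$\mathcal X=[(U\times T)/\mathbb G^I],\qquad k\cdot(z,x)=(kz,\ \beta(k)^{-1}x).$$
Consequently $\mathcal X_s$ is the quotient of
$$\{(h,z,x)\in\mathbb G^I\times U\times T:\ h\cdot sz=z,\ \ \beta(h)=sx/x\}$$
by the action $k\cdot(h,z,x)=(hk/sk,\ kz,\ \beta(k)^{-1}x)$.

Put $h_o=\prod_{i\in o}h_i$. Stabilizers are finite, so $h_o$ is a root of unity at every point and is locally constant. Write $h_o=\mathbf e(c_o)$ with $0\le c_o<1$.

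If $c_o\ne0$, then $z_i=0$ for all $i\in o$. So the union of the orbits with $c_o\neq0$ is a cone $\sigma\in\Sigma_s$. This gives a decomposition $\mathcal X_s=\coprod_\sigma\mathcal X_{s,\sigma}$ into open and closed substacks.

For $\sigma\in\Sigma_s$, define the diagonalizable group
$$G_\sigma=\frac{\{(h,x)\in\mathbb G^\sigma\times T:\ \beta(h)=sx/x\}}{\{(k/sk,\ \beta(k)^{-1}):k\in\mathbb G^\sigma\}} .$$
Let $\beta^*:M\to\mathbb Z^\sigma$ be the transpose of $\beta|_{\mathbb Z^\sigma}$. The character group of $G_\sigma$ is
$$L_\sigma=\frac{\{(m,u)\in M\oplus\mathbb Z^\sigma:\ \beta^*m=\delta u\}}{\{(\delta y,\ \beta^*y):y\in M\}} .\tag{4}$$

The map $\beta^*$ is onto over $\mathbb R$. So every real class has a representative $(m,0)$ with $m\in\ker\beta^*$, unique modulo $\delta\ker\beta^*$. It follows that
$$l=(m,u)\longmapsto\bar l:=\bar m$$
identifies $L_\sigma\otimes\mathbb R$ with $\sigma^\perp$. For $o\subset\sigma$, the function $h_o$ is the torsion character $e_o=(0,1_o)$, where $1_o$ is the indicator vector of $o$.

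### 4.2. The components

**Lemma 4.1.** *The components of $\mathcal X_{s,\sigma}$ correspond to the components of $G_\sigma$ on which $h_o\ne1$ for all $o\subset\sigma$. They have the following properties.*

1. *Each is a toric stack. The open orbit of its coarse space is the corresponding component of $G_\sigma$. Its fan consists of the images of the cones $\sigma'\cap V$, for $\sigma\subset\sigma'\in\Sigma_s$, in $W=V/\operatorname{span}(b_o:o\subset\sigma)$.*
2. *Its age is $a_s+\sum_{o\subset\sigma}c_o$.*
3. *On every component of $G_\sigma$, the restriction of $w$ is nondegenerate with polytope $\check\Delta\cap\sigma^\perp$.*

*The stabilizer of $\sigma$ in $C(s)$ acts on $G_\sigma$ by group automorphisms, compatibly with these identifications.*

*Proof.* (1) On $\mathbb G^o$, the map $k\mapsto k/sk$ has image $\{h_o=1\}$, and its kernel is the diagonal. So we may use the group action to set $h_i=1$ for all $i\notin\sigma$. Then $z$ vanishes on $\sigma$ and is constant on each remaining orbit.

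Let $J$ be the set of remaining orbits. The residual group is $\mathbb G^\sigma\times\mathbb G^J$. Its first factor acts on $(h,x)$ by translation, with finite kernel and with quotient $G_\sigma$. The factor indexed by $o\in J$ scales $z_o$ and acts on $x$ through the inverse of the cocharacter $|o|\,b_o$. The coordinates $(z_o)\in\mathbb C^J$ are subject only to the condition that $\sigma$, together with the orbits on which $z_o=0$, is a cone.

On each component this is the quotient presentation of a toric stack with the stated fan. The stabilizer of $\sigma$ preserves the slice, which gives the last assertion of the lemma.

(2) The age is that of $hs$ on $\mathbb C^I\oplus N_{\mathbb C}$, minus that of $s$ on $\operatorname{Lie}\mathbb G^I$. On $\mathbb C^o$ the eigenvalues of $hs$ are $\mathbf e((c_o+k)/|o|)$ for $0\le k<|o|$. They contribute $c_o+(|o|-1)/2$. The space $\operatorname{Lie}\mathbb G^o$ contributes $(|o|-1)/2$. The space $N_{\mathbb C}$ contributes $a_s$, because it is the complexification of a real representation.

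(3) Let $\tilde Q$ be the face of $\check\Delta$ on which $\beta^*$ vanishes. Let $T'$ be the quotient of $T$ with character lattice $\ker\beta^*$. The restriction of $w$ to $G_\sigma$ is the pullback of $w_{\tilde Q}$ under the map $G_\sigma\to(T')^s$, $(h,x)\mapsto x$. This map is étale, by the description of $L_\sigma\otimes\mathbb R$.

Averaging maps $\tilde Q$ onto $Q=\check\Delta\cap\sigma^\perp$. If $F\not\ni0$ is a face of $Q$, its preimage in $\tilde Q$ is an $s$-stable face $\tilde F\not\ni0$ of $\check\Delta$. The $F$-part of the restricted potential is the pullback of $w_{\tilde F}$.

At a point of $(T')^s$, the covector $dw_{\tilde F}$ is nonzero and $s$-invariant. It therefore remains nonzero on the tangent space of $(T')^s$. So the $F$-part has no critical point on $G_\sigma$. Taking $F$ to be a nonzero vertex shows that the polytope is $Q$ on every component. ∎

## 5. Proof of Theorem A

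We express $H_s(\mathcal X,w)$ through two objects attached to each pair $\sigma\perp\tau$, and then dualize each object.

### 5.1. A finite group

For $p\subset\tau$, the class $l_p=(\check b_j,0)\in L_\sigma$ does not depend on $j\in p$, and $\bar l_p=\check b_p$. Let $\Pi(\sigma,\tau)$ be the torsion subgroup of $L_\sigma/\langle l_p:p\subset\tau\rangle$. Each $\pi\in\Pi(\sigma,\tau)$ has a unique representative $l_\pi\in L_\sigma$ with
$$\bar l_\pi=\sum_{p\subset\tau}\check c_p(\pi)\,\check b_p,\qquad 0\le\check c_p(\pi)<1 .$$

The classes $e_o$ lie in $\Pi(\sigma,\tau)$, and adding them does not change the $\check c_p$. So the group algebra is a direct sum of subspaces $\mathbb C[\Pi(\sigma,\tau)]_{c,\check c}$, indexed by tuples $c=(c_o)_{o\subset\sigma}$ and $\check c=(\check c_p)_{p\subset\tau}$ with entries in $[0,1)$. This subspace consists of the elements that

* are supported on the set where $\check c_p(\pi)=\check c_p$ for all $p$, and
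* are eigenvectors for multiplication by each $[e_o]$, with eigenvalue $\mathbf e(c_o)$.

Let $B^{a,\check a}(\sigma,\tau)$ be the sum of those subspaces for which all $c_o$ and all $\check c_p$ are nonzero, $\sum c_o=a$ and $\sum\check c_p=\check a$.

### 5.2. A finite complex

For $\sigma'\perp\tau'$ put
$$\Lambda_{\sigma',\tau'}=\{\omega\in\Lambda^\bullet V_{\mathbb C}^*:\ \iota_{b_o}\omega=0\text{ for }o\subset\sigma',\ \ \check b_p\wedge\omega=0\text{ for }p\subset\tau'\}.$$
Define
$$\mathcal C(\sigma,\tau)=\bigoplus_{\sigma'\supset\sigma,\ \tau'\supset\tau,\ \sigma'\perp\tau'}\Lambda_{\sigma',\tau'} .$$
Its differential is the sum of the maps
$$\iota_{b_o}:\Lambda_{\sigma',\tau'}\to\Lambda_{\sigma'\cup o,\tau'},\qquad \check b_p\wedge:\Lambda_{\sigma',\tau'}\to\Lambda_{\sigma',\tau'\cup p},$$
over all enlargements that are again orthogonal pairs of cones.

**Proposition 5.1.** *As $C(s)$-modules,*
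$$H_s(\mathcal X,w)\cong\bigoplus_{\sigma\perp\tau}\ \bigoplus_{a,\check a}B^{a,\check a}(\sigma,\tau)\otimes H^*(\mathcal C(\sigma,\tau)).\tag{5}$$
*Put $i=\#\sigma'-\#\sigma$ and $j=\#\tau'-\#\tau$. A $k$-form in $\Lambda_{\sigma',\tau'}$ contributes with parity $k$ and bidegree*
$$\lambda=k+i-j+a-\check a+a_s,\qquad \mu=i+j+a+\check a+a_s .\tag{6}$$

*Proof.* Fix $\sigma$, and let $\Gamma$ be its stabilizer in $C(s)$. It suffices to identify the contribution of $\mathcal X_{s,\sigma}$ as a $\Gamma$-module and then to induce to $C(s)$.

**Step 1: the geometric diagram.** Put $K=|\check\Sigma|\cap\sigma^\perp$. Each face $\theta$ of $K$ is a union of cones $\tau\cap V^*$. We write $\tau\le\theta$ if $\tau\cap V^*\subset\theta$. The function $\nu$ of the polytope $\check\Delta\cap\sigma^\perp$ is linear on these cones and equals 1 on each generator $\check b_p$.

Let $R$ be the direct sum of the diagrams $\operatorname{gr}R_w$ over the components of $G_\sigma$. It is pure by Lemma 4.1 and Proposition 3.1. The space $R(\theta)$ has the basis
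$$\{\chi^l:\ l\in L_\sigma,\ \bar l\in\theta\},$$
graded by $\nu(\bar l)$, and $\Gamma$ permutes these monomials.

Let $\eta_a$ be the indicator function of the components of $G_\sigma$ on which all $c_o$, $o\subset\sigma$, are nonzero and have sum $a$. It is a $\Gamma$-invariant idempotent and a polynomial in the $\chi^{e_o}$.

Use the images of the $b_o$ as the vectors $v_\rho$. By Lemma 4.1 and Proposition 3.1, the components of $\mathcal X_{s,\sigma}$ of age $a+a_s$ contribute $H^*(\mathcal K(\eta_aR))$, equivariantly for $\Gamma$.

**Step 2: a second module structure.** For $\tau\le\theta$, let $R_\tau(\theta)$ be the Stanley–Reisner ring of the star of $\tau$ in the triangulation of $\theta$. It has a basis of monomials in variables $y_p$, namely those whose support, together with $\tau$, is a cone $\le\theta$. If $\tau\not\le\theta$, put $R_\tau(\theta)=0$. Let $v\in W$ act as multiplication by $\sum_p\langle\check b_p,v\rangle y_p$. This defines a diagram $R_\tau$.

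The cones in $\theta$ form a triangulated ball or sphere of dimension $\dim\theta-1$. By Reisner's criterion, a nonzero $R_\tau(\theta)$ is therefore Cohen–Macaulay of dimension $\dim\theta$. The generators of each cone are linearly independent, so a basis of the linear forms in $A_\theta$ is a system of parameters. (For both criteria see [Sta, Chapters II–III].) Hence $R_\tau(\theta)$ is free of finite rank over $A_\theta$.

Let $l\in L_\sigma$ with $\bar l\in\theta$. Split the coordinates of $\bar l$ in its smallest cone into fractional and integer parts. This writes $l$ uniquely as $l_\pi+\sum n_pl_p$, where

* $\tau\le\theta$, and $\pi\in\Pi(\sigma,\tau)$ has all $\check c_p(\pi)\neq0$;
* $\prod y_p^{n_p}$ is a nonzero monomial of $R_\tau(\theta)$.

Adding $e_o$ to $l$ changes only $\pi$. So $\eta_aR$ has the same graded vector spaces, restriction maps and $\Gamma$-action as
$$R'=\bigoplus_{\tau\perp\sigma}\ \bigoplus_{\check a}B^{a,\check a}(\sigma,\tau)\otimes R_\tau ,$$
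where $B^{a,\check a}$ is placed in degree $\check a$. In particular $R'$ is pure.

By Lemma 2.1, $\eta_aR\cong R'$ as equivariant diagrams. Hence $\mathcal K(\eta_aR)\cong\mathcal K(R')$.

**Step 3: reduction to $\mathcal C(\sigma,\tau)$.** Write $y^{\tau'\setminus\tau}=\prod_{p\subset\tau'\setminus\tau}y_p$. Sorting monomials by support gives
$$\mathcal K(R_\tau)=\bigoplus_{\sigma'\supset\sigma,\ \tau'\supset\tau,\ \sigma'\perp\tau'}y^{\tau'\setminus\tau}\,\mathbb C[y_p:p\subset\tau']\otimes\Lambda^\bullet(\sigma')^\perp_{\mathbb C},$$
with differential $\sum_py_p\,\check b_p\wedge+\sum_o\iota_{b_o}$. The subspaces $y^{\tau'\setminus\tau}\otimes\Lambda_{\sigma',\tau'}$ form a subcomplex isomorphic to $\mathcal C(\sigma,\tau)$.

Filter both complexes by $\#\sigma'+\#\tau'$. In the associated graded of $\mathcal K(R_\tau)$, the summand $(\sigma',\tau')$ has differential $\sum_{p\subset\tau'}y_p\,\check b_p\wedge$. These $\check b_p$ are linearly independent. So the summand is the Koszul complex of the variables of a polynomial ring, tensored with an exterior algebra. Its cohomology is $y^{\tau'\setminus\tau}\otimes\Lambda_{\sigma',\tau'}$.

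The inclusion of $\mathcal C(\sigma,\tau)$ is therefore an equivariant quasi-isomorphism, which proves (5). Formula (6) follows from (2) with $\dim\phi=i$ and $\deg r=\check a+j$, after adding the age $a+a_s$ to both indices. ∎

### 5.3. Duality

Let $\check\Pi(\tau,\sigma)$, $\check B^{\check a,a}(\tau,\sigma)$ and $\check{\mathcal C}(\tau,\sigma)$ be the corresponding objects for $(\check{\mathcal X},\check w)$ and the same element $s$. The group $\check\Pi(\tau,\sigma)$ has distinguished elements $\check e_p$ and coordinates $c_o$. Let $\Gamma$ now be the stabilizer of $(\sigma,\tau)$ in $C(s)$.

**Lemma 5.2.** *$B^{a,\check a}(\sigma,\tau)\cong\check B^{\check a,a}(\tau,\sigma)$ as $\Gamma$-modules.*

*Proof.* Let $\check\beta:\mathbb Z^\tau\to M$ be the map given by the $\check b_j$. Consider
$$\Theta:M\oplus\mathbb Z^\tau\to M\oplus\mathbb Z^\sigma,\qquad \Theta(y,q)=(\delta y+\check\beta q,\ \beta^*y),$$
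$$\check\Theta:N\oplus\mathbb Z^\sigma\to N\oplus\mathbb Z^\tau,\qquad \check\Theta(x,r)=(\delta x+\beta r,\ \check\beta^*x).$$
The numerator of (4) is saturated and contains the image of $\Theta$. So $\Pi=\Pi(\sigma,\tau)$ is the torsion subgroup of $\operatorname{coker}\Theta$. Likewise $\check\Pi=\check\Pi(\tau,\sigma)$ is the torsion subgroup of $\operatorname{coker}\check\Theta$.

For any map of lattices $\Theta$, the torsion subgroups of $\operatorname{coker}\Theta$ and $\operatorname{coker}\Theta^{\mathsf T}$ are perfectly paired by
$$(\Theta\xi,\ \Theta^{\mathsf T}\zeta)\longmapsto\langle\Theta\xi,\zeta\rangle\in\mathbb Q/\mathbb Z,$$
where $\xi,\zeta$ are rational vectors with integral images. This follows from the Smith normal form.

In our case $\Theta^{\mathsf T}(x,r)=((1-s)x+\beta r,\ \check\beta^*x)$, and hence
$$\check\Theta\circ\big((-s)\oplus1\big)=\big(1\oplus(-s)\big)\circ\Theta^{\mathsf T}.$$
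We obtain a perfect $\Gamma$-invariant pairing $\ell:\Pi\times\check\Pi\to\mathbb Q/\mathbb Z$. Explicitly, let $\pi=(m,u)=\Theta(y,q)$ and $\check\pi=(n,v)=\check\Theta(x,r)$, with $y,q,x,r$ rational. Then
$$\ell(\pi,\check\pi)=\langle u,r\rangle-\langle m,s^{-1}x\rangle=\langle y,n\rangle-\langle q,s^{-1}v\rangle .$$

Averaging $n=\delta x+\beta r$ gives $c_o(\check\pi)\equiv\sum_{i\in o}r_i \pmod 1$. Similarly $\check c_p(\pi)\equiv\sum_{j\in p}q_j$. The two expressions for $\ell$ therefore give
$$\ell(e_o,\check\pi)=c_o(\check\pi),\qquad \ell(\pi,\check e_p)=-\check c_p(\pi).\tag{7}$$

The Fourier transform
$$\mathcal F:\mathbb C[\Pi]\to\mathbb C[\check\Pi],\qquad \mathcal F[\pi]=\sum_{\check\pi}\mathbf e(\ell(\pi,\check\pi))\,[\check\pi],$$
is a $\Gamma$-equivariant isomorphism. By the first identity in (7), it turns multiplication by $[e_o]$ into the diagonal operator $[\check\pi]\mapsto\mathbf e(c_o(\check\pi))[\check\pi]$. By the second,
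$$[\check e_p]\cdot\mathcal F[\pi]=\mathbf e(\check c_p(\pi))\,\mathcal F[\pi].$$
So $\mathcal F$ maps $\mathbb C[\Pi]_{c,\check c}$ onto $\mathbb C[\check\Pi]_{\check c,c}$ for all $c,\check c$. ∎

For $\sigma=\tau=0$, the pairing $\ell$ is the familiar duality between the component groups of the fixed loci of $s$ on dual tori; compare [Th].

**Lemma 5.3.** *There is a $\Gamma$-equivariant isomorphism of complexes $\mathcal C(\sigma,\tau)\otimes\varepsilon_s\cong\check{\mathcal C}(\tau,\sigma)$ that sends $(k,i,j)$ to $(d_s-k,j,i)$.*

*Proof.* We have $\varepsilon_s=\det V_{\mathbb C}$. Consider the equivariant isomorphism
$$\Lambda^kV_{\mathbb C}^*\otimes\det V_{\mathbb C}\to\Lambda^{d_s-k}V_{\mathbb C},\qquad \xi_1\wedge\dots\wedge\xi_k\otimes\mathrm{vol}\mapsto\iota_{\xi_1}\cdots\iota_{\xi_k}\mathrm{vol}.$$
It turns $\xi\wedge$ into $\iota_\xi$, and $\iota_v$ into $v\wedge$. It therefore matches the summands and the differentials of the two complexes. ∎

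*Proof of Theorem A.* Apply Proposition 5.1 to both models. Apply Lemmas 5.2 and 5.3 to one pair $(\sigma,\tau)$ in each $C(s)$-orbit, and induce. This gives an isomorphism $H_s(\mathcal X,w)\otimes\varepsilon_s\cong H_s(\check{\mathcal X},\check w)$ under which
$$(k,i,j,a,\check a)\longmapsto(d_s-k,\ j,\ i,\ \check a,\ a).$$
By (6), $\mu$ is unchanged, and the two values of $\lambda$ add up to $d_s+2a_s=d$. The parity changes by $d_s$. ∎

*Proof of Corollary B.* An operator $g$ of finite order on a real vector space $V$ has determinant $(-1)^{\dim V-\dim V^g}$. Applying this to $N_{\mathbb R}$ and to each $N^s_{\mathbb R}$ shows that conditions 1 and 2 are equivalent. Theorem A shows that 2 implies 3.

For the converse, take both fans to be $\{0\}$ and $w=\check w=0$. Then $\mathcal X_s=T^s$, and $H^k(T^s)$ contributes in bidegree $(k+a_s,a_s)$. By Theorem A, condition 3 in bidegree $(a,a)$ reads
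$$\sum_{[s]:\,a_s=a}\dim H^0(T^s)^{C(s)}=\sum_{[s]:\,a_s=a}\dim\big(H^0(T^s)\otimes\varepsilon_s\big)^{C(s)}.$$
Each $C(s)$-orbit of components of $T^s$ contributes 1 on the left and at most 1 on the right. If $\varepsilon_s\ne1$, the identity component contributes 0 on the right. So equality for all $a$ forces condition 2. ∎

**Remark 5.4 (discrete torsion).** Suppose that $S$ acts through $SL(N)$. Then $\varepsilon_s(g)$ is the commutator of lifts of $s$ and $g$ to $\operatorname{Spin}(d)$. Indeed, this commutator is the determinant of $g$ on the $(-1)$-eigenspace of $s$. That determinant equals $\varepsilon_s(g)$, because $g$ has determinant 1 on the sum of the non-real eigenspaces.

So for every such $S$, Theorem A says that $[\check{\mathcal X}/S]$ has Hodge numbers mirror to those of $[\mathcal X/S]$ with the discrete torsion defined by the spin cover. Vafa and Witten [VW] observed such an exchange for $T^6/(\mathbb Z/2)^2$.

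## 6. Applications

The next lemma is essentially known (compare [Ste, HL]). We prove it because we need the isomorphisms to be natural.

For a quasi-homogeneous polynomial $f$ on $\mathbb C^n$, put $\Omega_f=\Omega^n/df\wedge\Omega^{n-1}$. Grade it so that $\deg f=1$ and $\deg dx_i=\deg x_i$. For $n=0$ put $\Omega_f=\mathbb C$.

**Lemma 6.1.**

1. *Let $f$ have positive weights and an isolated critical point. Then $H^*(\mathbb C^n,f)$ lies in degree $n$, and $H^{n-\alpha,\alpha}(\mathbb C^n,f)\cong(\Omega_f)_\alpha$. This is natural for graded linear isomorphisms.*
2. *Let $f$ be a transverse section of a rank $r$ bundle $\mathcal V$ on a smooth proper Deligne–Mumford stack, with zero locus $\mathcal Z$. Let $w$ be the induced function on $\operatorname{Tot}\mathcal V^\vee$. Then, naturally, $H^{p+r,q+r}(\operatorname{Tot}\mathcal V^\vee,w)\cong H^{p,q}(\mathcal Z)$.*

*Proof.* (1) Choose integer weights $q_i$ for which $f$ has degree $e$. The weighted projective stack $\mathbb P(1,q_1,\dots,q_n)$ is an admissible compactification. On it, $P=eD$ and $\Omega^1(\log D)=\bigoplus_i\mathcal O(-q_i)\,dx_i$.

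Each term of (1) is thus a sum of line bundles of degree at least $-\sum q_i$, and has no higher cohomology. Its global sections are the polynomial $k$-forms of normalized degree at most $k-\lambda$. The associated graded complex is $(\Omega^\bullet,df\wedge)$, whose only cohomology is $\Omega_f$, in degree $n$.

(2) The case $r=0$ is clear. For $r>0$, compactify the fibres to projective spaces. Transversality makes this compactification admissible, with $P=D$. By the computation in (1), the derived pushforward of $F^\lambda\Omega^k$ to the base is the sheaf of $k$-forms on the total space of weight at most $k-\lambda$ for the scaling of the fibres.

Locally $w=\sum t_if_i$. Away from $\mathcal Z$, the differential $dw\wedge$ has no cohomology. Near $\mathcal Z$, it is the Koszul differential of the regular sequence $(t_i,f_i)_i$. Its cohomology is
$$\Omega_{\mathcal Z}^\bullet\wedge\prod_i(df_i\wedge dt_i),$$
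which has weight $r$. A change of frame does not alter this product modulo $(t_i,f_i)_i$, so its class is globally defined. The differential induced by $d$ is the de Rham differential of $\mathcal Z$.

Consider the subcomplex of forms of weight at most $r$ whose weight-$r$ part is killed by $dw\wedge$. It maps to the whole complex by inclusion. It maps to $\Omega_{\mathcal Z}^\bullet[-2r]$ by taking the class of the weight-$r$ part. If $\Omega^p_{\mathcal Z}$ is given Hodge index $p+r$, both maps are quasi-isomorphisms on each graded piece. They are therefore filtered quasi-isomorphisms. ∎

### 6.1. The Ebeling–Gusein-Zade conjectures

Let
$$f=\sum_{i=1}^d\prod_{j=1}^dx_j^{m_{ij}},\qquad \tilde f=\sum_{j=1}^d\prod_{i=1}^dx_i^{m_{ij}},\qquad\det(m_{ij})\ne0,$$
and assume that both have positive weights and an isolated critical point. Let $G$ be a group of diagonal symmetries of $f$, and let $\tilde G$ be its Berglund–Hübsch–Henningson dual. Let $S\subset S_d$ preserve $f$ and $G$. As usual, the monomials are numbered so that $S$ permutes them as it permutes the variables.

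For $\gamma\in G\rtimes S$, let $f^\gamma$ be the restriction of $f$ to the fixed space of $\gamma$, and let $n_\gamma$ be the dimension of that space. Put
$$\mathcal H_s(f,G)=\Big(\bigoplus_{\gamma\in Gs}\Omega_{f^\gamma}\Big)^G .$$
Give $(\Omega_{f^\gamma})_\alpha$ the parity $n_\gamma$ and the bidegree $(n_\gamma-\alpha+\operatorname{age}\gamma,\ \alpha+\operatorname{age}\gamma)$.

By Steenbrink's description of the Hodge structure of the Milnor fibre [Ste], the E-function of level $[s]$ in [EG4, §3] is
$$E^{[s]}(f,G\rtimes S)(t,\bar t)=\sum_{\lambda,\mu}\operatorname{sdim}\big(\mathcal H_s^{\lambda,\mu}(f,G)^{C(s)}\big)\,t^{\lambda-d/2}\,\bar t^{\,\mu-d/2}.$$
Here $\operatorname{sdim}$ is the even dimension minus the odd dimension.

In this setting $d_s$ is the number of cycles of $s$, including fixed points. The value $\varepsilon_s(g)$ is the sign of the permutation that $g$ induces on these cycles.

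**Theorem C.** *For every $S$ and every $s\in S$ there is an isomorphism of $C(s)$-modules*
$$\mathcal H_s^{\lambda,\mu}(f,G)\otimes\varepsilon_s\cong\mathcal H_s^{d-\lambda,\mu}(\tilde f,\tilde G)$$
*that changes parity by $d_s$. If $S$ satisfies condition 1 of Corollary B, and in particular if it satisfies the parity condition, then for every $s$*
$$E^{[s]}(f,G\rtimes S)(t,\bar t)=(-1)^d\,E^{[s]}(\tilde f,\tilde G\rtimes S)(t^{-1},\bar t).$$

*Proof.* Let $N=\{v\in\mathbb Q^d:(\mathbf e(v_j))_j\in G\}$. Let $\Sigma$ consist of the faces of the positive orthant, with the standard basis as its stacky vectors. The rows of $(m_{ij})$ lie in $M$. Let $\check\Sigma$ consist of the faces of the cone they span, with the rows as its stacky vectors. This is an $S$-invariant Clarke pair.

The quotient of $M$ by the rows is the group of those characters of the full diagonal symmetry group of $f$ that are trivial on $G$. This group is $\tilde G$ by definition. So the two models are $([\mathbb C^d/G],f)$ and $([\mathbb C^d/\tilde G],\tilde f)$. Both potentials are nondegenerate, because their exponents are linearly independent.

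We have $\mathcal X_s=\big[\coprod_{\gamma\in Gs}\operatorname{Fix}(\gamma)/G\big]$. The weights of $f$ are unique, hence $S$-invariant, so each $f^\gamma$ is quasi-homogeneous. A critical point of $f^\gamma$ is a critical point of $f$, because $df$ is $\gamma$-invariant. Lemma 6.1(1) now gives $H_s(\mathcal X,f)=\mathcal H_s(f,G)$, and likewise for the dual. The first claim is therefore Theorem A.

Under condition 1 we have $\varepsilon_s=1$ and $d_s\equiv d\pmod 2$. Taking $C(s)$-invariants gives the second claim. ∎

This proves Conjecture 3 of [EG4]. The series $E^{[s]}(1,\bar t)$ determines the reduced zeta function and the reduced Euler characteristic of the level [EG4, §1]. Changing its sign inverts the former and negates the latter. So Conjectures 2 and 1 follow as well. Conjecture 1 has to be read for reduced Euler characteristics, as in [EG4, §4], since the unreduced version already fails for $f=x^2$.

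### 6.2. Quotients of Batyrev–Borisov pairs

Let $\nabla_1,\dots,\nabla_r\subset(N_0)_{\mathbb R}$ and $\check\nabla_1,\dots,\check\nabla_r\subset(M_0)_{\mathbb R}$ be dual nef partitions in lattices of rank $n+r$. Let $S$ act on $N_0$ and permute the $\nabla_i$. It then acts on $N=N_0\oplus\mathbb Z^r$, and we define $\varepsilon_s$ using this lattice.

Suppose we are given $S$-invariant simplicial crepant subdivisions of the face fans of $\operatorname{conv}\bigcup\nabla_i$ and $\operatorname{conv}\bigcup\check\nabla_i$. In the resulting toric stacks, let $\mathcal Z$ and $\check{\mathcal Z}$ be cut out by Laurent polynomials $f_i$ and $\check f_i$ with Newton polytopes $\check\nabla_i$ and $\nabla_i$. Assume that $w=\sum t_if_i$ and $\check w=\sum t_i\check f_i$ are $S$-invariant and nondegenerate.

**Theorem D.** *For every $s\in S$ there is an isomorphism of $C(s)$-modules*
$$H_s^{p,q}(\mathcal Z)\otimes\varepsilon_s\cong H_s^{n-p,q}(\check{\mathcal Z}).$$
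*Under condition 1 of Corollary B,*
$$h^{p,q}_{\rm orb}([\mathcal Z/S])=h^{n-p,q}_{\rm orb}([\check{\mathcal Z}/S]).$$

*Proof.* Let $\mathcal V$ be the sum of the nef line bundles with polytopes $\check\nabla_i$, and put $\varphi_i(v)=-\min\langle\check\nabla_i,v\rangle$. The stack $\mathcal X=\operatorname{Tot}\mathcal V^\vee$ is toric. Its stacky vectors are the basis vectors of $\mathbb Z^r$ and the vectors $(v,\varphi_1(v),\dots,\varphi_r(v))$, where $v$ runs over the ray generators of the base. On each of them the last $r$ coordinates sum to 1.

The support of this fan is $\{(v,u):u_i\ge\varphi_i(v)\text{ for all }i\}$. This is the dual of the Cayley cone of the $\check\nabla_i$, which by [BB] is the Cayley cone of the $\nabla_i$. So $\Delta$ is convex and is the polytope of $\check w$. By symmetry we have an invariant Clarke pair, with $d=n+2r$.

The bundle $\mathcal V$ is generated by monomial sections. Hence on each torus orbit outside the zero section, $w$ restricts to $w_F$ for a nonempty face $F\not\ni0$. So $w$ has no critical point outside the zero section. This means that the section $(f_i)$ is transverse.

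A component of $\mathcal X_s$ is the total space of the invariant part of $\mathcal V^\vee$ over a component of the $s$-sector of the base. Let $r'$ be the rank of this invariant part. The section $(f_i)$ restricts to a transverse section of the invariant part of $\mathcal V$, and it cuts out the corresponding part of $\mathcal Z_s$. The age in $\mathcal X$ exceeds the age in $\mathcal Z$ by
$$\operatorname{age}\mathcal V+\operatorname{age}\mathcal V^\vee=r-r'.$$
Lemma 6.1(2) therefore gives $H_s^{p+r,q+r}(\mathcal X,w)\cong H_s^{p,q}(\mathcal Z)$, equivariantly. Since $d-(p+r)=(n-p)+r$, Theorem A gives the result. ∎

**Example.** Let $\mathcal Z$ be the Fermat quintic and let $\check{\mathcal Z}=[\mathcal Z/(\mathbb Z/5)^3]$ be its mirror. Let $S$ be generated by $s=(12)(34)$ and $g=(13)(24)$, so that $\varepsilon_s(g)=-1$. We check Theorem D directly in the sector $s$.

The fixed locus of $s$ on $\mathcal Z$ consists of a line and a curve of genus 6, and $g$ has six fixed points on the curve. So
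$$H_s^{1,1}(\mathcal Z)=\mathbf 1^{2},\qquad H_s^{2,1}(\mathcal Z)=\mathbf 1^{2}\oplus\varepsilon_s^{\oplus4}.$$

The sector $\check{\mathcal Z}_s$ consists of a rational curve, a curve of genus 2 on which $g$ is the hyperelliptic involution, and eight points. Four of the points have age 1, and $g$ permutes these freely. So
$$H_s^{1,1}(\check{\mathcal Z})=\mathbf 1^{4}\oplus\varepsilon_s^{\oplus2},\qquad H_s^{2,1}(\check{\mathcal Z})=\varepsilon_s^{\oplus2}.$$
This agrees with Theorem D, and it shows that the sign character cannot be omitted even for the quintic.
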